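# A short proof of the equivariant partitioned manifold index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Siegel's equivariant version of Roe's partitioned manifold index theorem, for all countable groups, all degrees and all Dirac-type operators. After an explicit bounded perturbation, the operator on the manifold is the direct sum of the operator on the hypersurface and an invertible operator. The only estimate needed follows from integration by parts and the Cauchy–Schwarz inequality.

## 1. Introduction

A *Dirac-type operator* is a symmetric elliptic first-order differential operator with finite propagation speed. Let $M=M^+\cup M^-$ be a complete Riemannian manifold, where $M^+$ and $M^-$ meet along their common compact boundary $N$. Let $X\to M$ be a $G$-cover, with $G$ a countable discrete group. The main theorem of Siegel's paper [S, Theorem 4.5] is the following; the definitions are recalled in Section 2.

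**Theorem.** *Let $D_M$ be a $p$-multigraded Dirac-type operator on $M$, partitioned by a $(p-1)$-multigraded Dirac-type operator $D_N$ on $N$. Then*
$$
\operatorname{Ind}^G_{M,N}[D_M]=\operatorname{Ind}^G_N[D_N]\quad\text{in }K_{p-1}(C_r^*G).
$$

**Earlier proofs.** Roe [R] proved the theorem for odd-dimensional $M$ and trivial $G$. Higson [H] gave a much shorter proof of that case. He replaces $M$ by the cylinder $\mathbb R\times N$, one half at a time, and computes the kernel of a Callias-type operator there. Zadeh [Za] extended this argument to $C^*$-algebra coefficients, still in odd dimensions.

Siegel treats all degrees. He builds compatible Mayer–Vietoris sequences for K-homology, the structure group and the Roe algebra, and then quotes the theorem that "the boundary of Dirac is Dirac" from [HR, Chapter 11]. Zeidler [Ze] gave a concise proof for spin Dirac operators in all degrees, using localization algebras and an external product formula.

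There are also extensions to several hypersurfaces [SZ] and to noncompact hypersurfaces [BLu, HK, HW]. The proofs in [SZ, HK, HW] again pass through the cylinder, which they handle by K-homology or a Kasparov product.

**What is new.** Only the proof is new. It replaces both the reduction to the cylinder and the computation on the cylinder by one exact splitting on the original manifold (Lemma 1). The splitting needs no spectral information about the operator on the hypersurface, so the same calculation serves for every group and both parities. The rest of the proof is functional calculus.

We use no K-homology theorem, product in K-theory, cutting and pasting, or limit in a deformation parameter. The only facts of coarse index theory that we quote are those needed to define the two sides of the formula.

**Borrowed ideas.** Passing from the partitioned index to an operator with a potential is Higson's idea [H]; see [HW] for both parities. Lemma 3 is a version of it, and is related to the bulk–interface correspondence (see, for example, [B]). The step potential and its zero mode $e^{-\lambda|t|}$ are the Jackiw–Rebbi domain wall [JR], used for the Atiyah–Patodi–Singer index in [F+]. Splitting off a cut-off ground state is a device from Witten deformation, as in [BLe].

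## 2. Definitions

A *symmetry* is a self-adjoint unitary. Let $X^\pm$ and $Y$ be the preimages in $X$ of $M^\pm$ and $N$. Let $D$ and $A$ be the lifts of $D_M$ and $D_N$, acting on the spaces $H$ and $H_Y$ of $L^2$-sections.

### 2.1. The hypothesis

A $p$-multigrading consists of a grading $\gamma$ and odd anticommuting unitaries $\varepsilon_1,\dots,\varepsilon_p$ of square $-1$ that commute with the odd operator $D$. Equivalently, it is a list of $p+1$ bundle symmetries
$$\gamma,\ \varepsilon_1\gamma,\ \dots,\ \varepsilon_p\gamma$$
that anticommute with each other and with $D$. For $p=-1$ the list is empty.

"Partitioned" means that, on a collar $(-1,1)\times N$ with $t>0$ in $M^+$, the operator $D_M$ is the graded product of the spinor Dirac operator of the interval with $D_N$. In matrices, the $L^2$-sections over the lifted collar are pairs $\xi=(\xi_1,\xi_2)$ of elements of $L^2((-1,1),H_Y)$, and
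$$
D=\begin{pmatrix}A&-\partial_t\\ \partial_t&-A\end{pmatrix},
\qquad
\epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\tag{1}
$$
Here $\epsilon$ is one of the symmetries of $D$, so it is defined on all of $X$. On the collar, the other symmetries are $\operatorname{diag}(e,-e)$, where $e$ runs through the symmetries of $A$.

Formal periodicity removes two symmetries $e,e'$ by restricting to the subbundle $\{iee'=1\}$. The index of a multigraded operator is that of the graded or ungraded operator left after removing pairs. Removing corresponding pairs from $A$ and $D$ preserves (1). So there are just two cases:

- **$p=0$:** $A$ is ungraded, and $D$ is graded by $\epsilon$.
- **$p=1$:** $A$ is graded by $\gamma_Y$, and $D$ has two symmetries $\epsilon,\gamma$, with $\gamma=\operatorname{diag}(\gamma_Y,-\gamma_Y)$ on the collar. The index of $D$ is that of its ungraded restriction $D_0$ to $\{i\epsilon\gamma=1\}$.

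Periodicity and boundary maps involve universal sign conventions, which [S] leaves implicit. With those fixed here, the Dirac operator of $\mathbb R$ has partitioned index $+1$.

### 2.2. The algebras

Let $E$ be the norm closure of the $G$-invariant operators of finite propagation on $H$. The Roe algebra $B=C_G^*(X)$ is the closure of those that are also locally compact. Requiring in addition support within bounded distance of $X^+$, $X^-$ or $Y$ defines $B_+$, $B_-$ and $J$. All four are ideals in $E$. (If $X$ is disconnected, put its components at infinite distance. This only shrinks the algebras, and our identities push forward to the larger ones.)

We use the following standard facts.

- The operator $D$ is essentially self-adjoint on compactly supported smooth sections. Moreover $f(D)\in B$ for $f\in C_0(\mathbb R)$, and $f(D)\in E$ for $f\in C[-\infty,\infty]$. The same holds for $A$ on $Y$ [HR, Chapters 10 and 12].
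- We have $B_++B_-=B$ and $B_+\cap B_-=J$. Any equivariant isometry $V\colon H_Y\to H$ that moves supports a bounded distance induces, by $a\mapsto VaV^*$, the canonical map $\iota_*\colon K_*(C_G^*(Y))\to K_*(J)$. For $X$ a proper metric space, this map identifies $K_*(J)$ with $K_*(C_G^*(Y))=K_*(C_r^*G)$ [HRY; HR, Chapters 6 and 12].

### 2.3. The indices

For an ideal $I\subset E$, let $\partial_I\colon K_*(E/I)\to K_{*-1}(I)$ be the connecting map. A self-adjoint contraction $F\in E$ with $F^2-1\in I$ has an index, given by the usual formulas [HR, Chapter 4]. In the ungraded case,
$$
\operatorname{ind}_I F=\partial_I\big[\tfrac12(1+F)\big]=\big[e^{\pi i(1+F)}\big]\in K_1(I).
\tag{2}
$$
If $F$ is odd for a grading $\gamma$, then
$$
\operatorname{ind}_I F=\big[\tfrac12(1+w\gamma w)\big]-\big[\tfrac12(1-\gamma)\big]\in K_0(I),
\qquad w=F+\gamma\sqrt{1-F^2}.
\tag{3}
$$
When the even and odd subspaces are identified and $F=\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$, the class (3) is $\partial_I[x]$.

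By linear homotopy, the index depends only on $F$ modulo $I$. A direct summand on which $F^2=1$ contributes nothing to either formula.

The coarse index, which is the image of $[D_M]$ under assembly, is $\operatorname{Ind}D=\operatorname{ind}_B\chi(D)$, with $D_0$ in place of $D$ if $p=1$. Here $\chi\colon\mathbb R\to[-1,1]$ is any odd continuous function with limit $1$ at $+\infty$. In the same way one defines $\operatorname{Ind}A=\operatorname{Ind}_N^G[D_N]$.

The Mayer–Vietoris boundary for $X=X^+\cup X^-$ is the composite
$$
\partial_{MV}\colon K_*(B)\to K_*(B/B_-)\cong K_*(B_+/J)\to K_*(E/J)\xrightarrow{\ \partial_J\ }K_{*-1}(J),
$$
and $\operatorname{Ind}^G_{M,N}[D_M]=\partial_{MV}\operatorname{Ind}D$. (Siegel first pushes forward along a coarse map to $\mathbb R\times G$ and takes the boundary there. By naturality this gives the same class, and we do not need that map.) The theorem is therefore the identity
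$$
\partial_{MV}\operatorname{Ind}D=\iota_*\operatorname{Ind}A .
\tag{4}
$$

## 3. The proof

Let $s=\pm1$ on $X^\pm$, and put
$$
\lambda=5,\qquad T=D+\lambda s\epsilon,\qquad \chi(x)=\max(-1,\min(x,1)).
$$
As a bounded symmetric perturbation of $D$, the operator $T$ is self-adjoint. We regard it as ungraded if $p=0$, and as graded by $\gamma$ if $p=1$. We shall show that both sides of (4) equal $\operatorname{ind}_J\chi(T)$.

### Step 1. Splitting off the hypersurface

Let $\varphi(t)=e^{-\lambda|t|}$, so that $\varphi'=-\lambda s\varphi$ and $\|\varphi\|_{L^2(\mathbb R)}^2=1/\lambda$. Let $\psi(t)$ equal $1$ for $|t|\le\frac13$, equal $0$ for $|t|\ge\frac23$, and be linear in between. Thus $|\psi'|\le3$. Define $V,W\colon H_Y\to H$, with values supported in the collar, by
$$
Vv=\frac{(\psi\varphi\, v,\ 0)}{\|\psi\varphi\|_{L^2}},
\qquad
Wv=\frac{(0,\ \psi'\varphi\, v)}{\|\psi\varphi\|_{L^2}} .
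$$
Then $V$ is an isometry and $W^*V=0$. Also $\|W\|\le 3$, because $\varphi$ decreases with $|t|$. Both maps are equivariant, and they move supports a bounded distance since $N$ is compact. If $p=1$, then $V$ is even and $W$ is odd. Put
$$
T'=T-WV^*-VW^* .
$$

**Lemma 1.** *With respect to $H=VH_Y\oplus\ker V^*$, we have $T'=VAV^*\oplus T''$, where $T''$ has no spectrum in $(-1,1)$.*

*Proof.* We compute with compactly supported Lipschitz sections. These form cores for $A$ and $T'$, and are preserved by $V$ and $V^*$.

By (1) and $\varphi'=-\lambda s\varphi$, we have $TV=VA+W$. Hence $T'V=VA$. So $V$ intertwines the resolvents of $A$ and $T'$, which gives the direct sum decomposition. The compactly supported Lipschitz sections $\xi$ with $V^*\xi=0$ form a core for $T''$. Fix such a $\xi$.

Integrate by parts on $X^+$ and on $X^-$. Since $D\epsilon=-\epsilon D$, the cross term in $\|T\xi\|^2$ reduces to a boundary term, which we read off from (1):
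$$
\|T\xi\|^2=\|D\xi\|^2+\lambda^2\|\xi\|^2-2\lambda\|\xi_1(0)\|^2+2\lambda\|\xi_2(0)\|^2 .
\tag{5}
$$

We bound the negative term. The condition $V^*\xi=0$ says that $\int\varphi\psi\,\xi_1\,dt=0$, so
$$
\int s\varphi\;\partial_t(\psi\xi_1)\,dt=-2\xi_1(0)+\lambda\int\varphi\psi\,\xi_1\,dt=-2\xi_1(0).
$$
Apply Cauchy–Schwarz, and then use $D^2=-\partial_t^2+A^2$ on the collar:
$$
4\lambda\|\xi_1(0)\|^2\le\|\partial_t(\psi\xi)\|^2\le\|D(\psi\xi)\|^2
\le\big(\|D\xi\|+3\|\xi\|\big)^2\le 2\|D\xi\|^2+18\|\xi\|^2 .
$$
Substituting in (5) gives $\|T\xi\|^2\ge(\lambda^2-9)\|\xi\|^2=16\|\xi\|^2$. Therefore
$$
\|T'\xi\|=\|T\xi-VW^*\xi\|\ge4\|\xi\|-3\|\xi\|=\|\xi\|. \qquad\square
$$

### Step 2. Bounded perturbations

The following lemma is standard, and we include its proof.

**Lemma 2.** *Let $K,L\in E$ be self-adjoint, and let $I$ be an ideal of $E$ with $B(K-L)\subset I$. Then $\chi(D+K)$ and $\chi(D+L)$ lie in $E$ and agree modulo $I$.*

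*Proof.* For $r\geq 1$, put $R_K=(D+K+ir)^{-1}$. Then $R_K=R_0(1+KR_0)^{-1}\in B$. The formula $\arctan x=\int_1^\infty\operatorname{Re}\,(x+ir)^{-1}\,dr$ and the resolvent identity give
$$
\arctan(D+K)-\arctan(D+L)=\int_1^\infty\operatorname{Re}\big(R_K(L-K)R_L\big)\,dr .
$$
The integrand is norm-continuous, lies in $I$, and has norm at most $\|K-L\|/r^2$. So the difference lies in $I$. The special case $L=0$, $I=B$ shows that $\arctan(D+K)\in E$ for every $K$. Finally, $\chi$ is a uniform limit of polynomials in $\arctan$. $\square$

### Step 3. The partitioned index

**Lemma 3.** *The operator $F=\chi(T)$ satisfies $F^2-1\in J$, and $\operatorname{ind}_JF=\partial_{MV}\operatorname{Ind}D$.*

*Proof.* Since $(D\pm\lambda\epsilon)^2=D^2+\lambda^2$, the operators
$$
F_\pm=\chi(D\pm\lambda\epsilon)=(D\pm\lambda\epsilon)(D^2+\lambda^2)^{-1/2}
$$
are symmetries. The difference $T-(D\pm\lambda\epsilon)$ is a bundle map supported in $X^\mp$, so Lemma 2 gives
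$$
F\equiv F_+ \pmod{B_-},\qquad F\equiv F_- \pmod{B_+}.
\tag{6}
$$
In particular $F^2-1\in B_+\cap B_-=J$. It remains to express $\operatorname{Ind}D$ in terms of $F_+$ and $F_-$.

*Case $p=1$.* Decompose $H$ into the eigenspaces of $\gamma$, and identify them using $\epsilon$. Then $D=\left(\begin{smallmatrix}0&-iD_0\\ iD_0&0\end{smallmatrix}\right)$. Let $x$ and $u_\pm$ be the lower left entries of $F$ and $F_\pm$. The operators $u_\pm=(iD_0\pm\lambda)(D_0^2+\lambda^2)^{-1/2}$ are unitary, and
$$
u_+u_-^*=\frac{D_0-i\lambda}{D_0+i\lambda}=\exp\Big(\pi i\big(1+\tfrac2\pi\arctan(D_0/\lambda)\big)\Big)
$$
represents $\operatorname{Ind}D$, by (2). By (6), the operator $xu_-^*$ equals this unitary modulo $B_-$, and equals $1$ modulo $B_+$. The definition of $\partial_{MV}$ now gives
$$
\partial_{MV}\operatorname{Ind}D=\partial_J[xu_-^*]=\partial_J[x]=\operatorname{ind}_JF .
$$

*Case $p=0$.* Put $\theta=\arctan(D/\lambda)$, so that $F_\pm=\sin\theta\pm\epsilon\cos\theta$. Formula (3), applied to $\sin\theta$ with the grading $\epsilon$, reads
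$$
\operatorname{Ind}D=\big[\tfrac12(1+F_+\epsilon F_+)\big]-\big[\tfrac12(1-\epsilon)\big].
\tag{7}
$$
Since $\theta$ anticommutes with $\epsilon$, the operator $\rho=\exp(\epsilon\theta/2)\in E$ is unitary. It satisfies $\rho^*\epsilon=\epsilon\rho$ and $F_\pm=\pm\epsilon\rho^{\pm2}$. Hence
$$
\rho^*F_+\rho=\epsilon\rho^4=F_+\epsilon F_+,\qquad \rho^*F_-\rho=-\epsilon .
$$
By (6), the operator $\frac12(1+\rho^*F\rho)$ equals the first projection in (7) modulo $B_-$, and the second modulo $B_+$. The second is a projection in $E$, so $\partial_J$ annihilates its class. Therefore
$$
\partial_{MV}\operatorname{Ind}D=\partial_J\big[\tfrac12(1+\rho^*F\rho)\big]=\partial_J\big[\tfrac12(1+F)\big]=\operatorname{ind}_JF. \qquad\square
$$

### Proof of the theorem

The operator $T-T'=WV^*+VW^*$ is invariant, has finite propagation, and is supported within bounded distance of $Y$. So $\chi(T)\equiv\chi(T')$ modulo $J$, by Lemma 2. By Lemma 1, $\chi(T')$ is the direct sum of $V\chi(A)V^*$ and a symmetry. Together with Lemma 3, this gives
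$$
\partial_{MV}\operatorname{Ind}D=\operatorname{ind}_J\chi(T)=\operatorname{ind}_J\chi(T')=\iota_*\operatorname{Ind}A,
$$
which is (4). $\blacksquare$

**Remark.** Compactness of $N$ was used only to bound the lengths of the arcs $[-\frac23,\frac23]\times\{y\}$ and to pass from $K_*(J)$ to $K_*(C_r^*G)$. The same proof therefore gives (4) in $K_{p-1}(J)$ for a noncompact partitioning hypersurface, provided these arcs have bounded length.
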